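\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Schr\"odinger equations with almost periodic coefficients]
{Existence and non-degeneracy of positive solutions for Schr\"odinger equations in weak almost periodic or random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u+u+\ep h(y)u^q=u^p,\quad u>0\ \text{ in }\R^N,\qquad u\in H^1(\R^N),
\]
with $N\ge2$ and $p$ subcritical. For integer exponents, such as in the cubic equation, we prove that it has infinitely many solutions for every almost periodic $h$ and all small $\ep$. Nothing is assumed on the critical points of $h$ or of its Melnikov function. The same holds for all uniformly recurrent $h$, and almost surely for all bounded stationary ergodic $h$. Non-integer exponents are covered under a mild condition. The solutions are chains of bumps, and they are non-degenerate unless $h$ is constant along some direction.
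\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge 2$, $1<p<\frac{N+2}{N-2}$, $q\ge1$ and $h\in L^\infty(\R^N)$. We look for solutions of
\begin{equation}\label{eq}
\begin{cases}
-\Delta u+u+\ep h(y)u^q=u^p,\quad u>0, &\text{in }\R^N,\\
u\in H^1(\R^N).
\end{cases}
\end{equation}
The main cases are $q=1$, where $1+\ep h$ is a potential, and $q=p$, where $1-\ep h$ is the coefficient of the nonlinearity.

For periodic coefficients, the invariance under a lattice restores compactness, see \cite{CR}. Almost periodic coefficients have no such invariance. In dimension one, this difficulty was overcome by Serra, Tarallo and Terracini. The following is a special case of their result \cite{STT}; see \cite{CMN} for multi-bump solutions.

\medskip
\noindent{\bf Theorem~A.} {\it If $a$ is almost periodic on $\R$ and $\inf a>0$, then $-u''+u=a(y)|u|^{p-1}u$ has a nontrivial solution in $H^1(\R)$.}
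\medskip

On the line, a bump which drifts to infinity has to pass through almost periods. This fails if $N\ge2$, and Spradlin \cite{S} showed that an almost periodic function of several variables need not even have a local minimum. Existence in $\R^N$ has been obtained under additional assumptions on the coefficient \cite{AC}, and for an open dense set of coefficients \cite{ACM}. To our knowledge, the existence of a positive solution for an arbitrary almost periodic $h$ has been open even for small $\ep$.

Let us see where the difficulty lies. We denote by $U$ the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\R^N)$, and we put $U_x=U(\cdot-x)$. The energy $I$ of \eqref{eq} satisfies
\begin{equation}\label{energy}
I\Bigl(\sum_{j=1}^kU_{x_j}\Bigr)\approx kA+\ep\sum_{j=1}^k\Gamma(x_j)-B\sum_{i<j}U(x_i-x_j),
\end{equation}
where $A,B>0$ and
\[
\Gamma(x)=\frac1{q+1}\int_{\R^N}h\,U_x^{q+1}
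\]
is the Melnikov function. The perturbation method \cite{AB,AM} takes $k=1$ and needs a stable critical point of $\Gamma$. Almost periodicity gives no obvious way to find one. We will instead use points where $\nabla\Gamma\ne0$, and balance the slopes of $\Gamma$ by the last term of \eqref{energy}.

Our condition on $h$ is much weaker than almost periodicity. Write $T_xh=h(\cdot+x)$. The hull $\cH$ of $h$ is the weak-$*$ closure of $\{T_xh:x\in\R^N\}$ in $L^\infty(\R^N)$. It is a compact metrizable space on which $\R^N$ acts continuously. We assume

\medskip
(H): There is an ergodic invariant probability measure $\mu$ on $\cH$ whose support is $\cH$.
\medskip

Ergodic measures always exist and their supports are invariant. So (H) holds if $h$ is uniformly recurrent, that is, if every orbit in $\cH$ is dense. This includes all almost periodic functions. Moreover, almost every orbit of an ergodic measure is dense in its support. So (H) also holds for almost every realization of a bounded stationary ergodic random field.

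If the exponents are not integers, we also ask that $\Gamma$ detects all the variables on which $h$ depends:

\medskip
(D): If $e\in\R^N$ and $\partial_e\Gamma\equiv0$, then $\partial_eh=0$.
\medskip

We can now state our results.

\begin{theorem}\label{th1}
Let $h$ be non-constant and satisfy {\rm (H)}. Assume that $p$ and $q$ are integers, or that {\rm (D)} holds. Then there are $\ep_0>0$ and an integer $K\ge1$ such that, for every $\ep\in(0,\ep_0)$ and every integer $m\ge1$, problem \eqref{eq} has a solution
\[
u=\sum_{j=1}^{mK}U_{x_j}+\phi,\qquad \|\phi\|_{L^\infty}\le C\ep^{1/2},\qquad |x_i-x_j|\ge\tfrac12|\ln\ep|\quad(i\ne j).
\]
\end{theorem}

\begin{theorem}\label{th2}
If, in addition, $\partial_eh\ne0$ for all $e\neq0$, then these solutions are non-degenerate. That is, the operator $-\Delta+1+\ep qhu^{q-1}-pu^{p-1}$ has trivial kernel in $H^1(\R^N)$.
\end{theorem}

For almost periodic coefficients, we get the following consequence.

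\begin{corollary}\label{cor}
Let $h$ be any non-constant almost periodic function on $\R^N$. There is a discrete set $\Sigma\subset(0,\infty)$, which is empty if $p$ and $q$ are integers, such that for each $\lambda\in(0,\infty)\setminus\Sigma$ and all small $\ep>0$, the equation
\[
-\Delta u+\lambda u+\ep h(y)u^q=u^p
\]
has infinitely many positive solutions in $H^1(\R^N)$, no two of which are translates of each other.
\end{corollary}

The number $\ep_0$ depends on $h$. We do not treat almost periodic coefficients of large amplitude, for which the question remains open.

A balance between a potential and the attraction of bumps was used by Kang and Wei \cite{KW} near a local maximum point, and by Wei and Yan \cite{WY} for radial potentials. We have neither a maximum point nor a symmetry. What we use is that the two effects are comparable when the bumps are about $|\ln\ep|$ apart. At such distances, an ergodic argument in the spirit of Furstenberg, Katznelson and Weiss \cite{FKW} lets us prescribe the local shape of $\Gamma$ at each bump independently. The main work is then to show that every $\Gamma$ offers slopes which can be assembled into a non-degenerate chain.

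In section~2, we reduce \eqref{eq} to a finite dimensional system. The chain is constructed in section~3. Theorem~\ref{th1} and Corollary~\ref{cor} are proved in section~4, and Theorem~\ref{th2} in section~5.

\section{The finite dimensional reduction}

We need estimates which are uniform in the number of bumps. As in \cite{LNW,GMPY}, we work with a weighted $L^\infty$ norm. Set
\[
a=\min(p-1,1),\qquad \gamma=a/2,\qquad\sigma=\gamma/4 .
\]
Recall that $U$ is unique, and that the bounded solutions of $-\Delta v+v=pU^{p-1}v$ are spanned by the derivatives $\partial_lU$, see \cite{K,AM}. By variation of constants in the radial equation, there is a positive multiple $G$ of the fundamental solution, $-\Delta G+G=\beta\delta_0$, such that
\begin{equation}\label{tail}
|D^l(U-G)(y)|\le Ce^{-(1+\gamma)|y|},\qquad |y|\ge1,\quad l=0,1,2.
\end{equation}
Let $\psi(r)=\beta|G'(r)|$. Then $\psi(r)=(c+o(1))r^{-\frac{N-1}2}e^{-r}$ as $r\to\infty$, with $c>0$. For a unit vector $e$,
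\begin{equation}\label{DG}
\beta\nabla G(-re)=\psi(r)e,\qquad \beta D^2G(re)=\psi(r)\bigl(e\otimes e+o(1)\bigr).
\end{equation}
For small $\ep$, we define the large number $d$ by $\psi(d)=\ep$. Thus, locally uniformly in $s$,
\begin{equation}\label{psi}
\psi(d+s)=\ep\bigl(e^{-s}+o(1)\bigr)\quad\text{as }\ep\to0 .
\end{equation}

Fix $C_0>0$. We call $(x_1,\dots,x_k)$ \emph{admissible} if for all $i\ne j$,
\[
\text{either}\quad \bigl||x_i-x_j|-d\bigr|\le C_0,\quad\text{or}\quad |x_i-x_j|\ge\tfrac32d .
\]
In the first case we write $i\sim j$. All the constants and error terms in this section are uniform in $k$ and in the admissible configuration. Let
\[
U_j=U_{x_j},\qquad S=\sum_jU_j,\qquad\rho(y)=\min_j|y-x_j|,\qquad \|f\|_*=\|e^{\gamma\rho}f\|_{L^\infty},
\]
and let $\Omega_i=\{y:|y-x_i|=\rho(y)\}$. On $\Omega_i$ we write $S'=S-U_i$. Finally, $Z_i=\chi(\cdot-x_i)\nabla U_i$, where $\chi\ge0$ is a nonzero radial function in $C_c^\infty(B_1)$.

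Let $\rho_2(y)$ be the distance from $y$ to the second nearest centre. Counting the centres in annuli gives
\[
S\le C(1+\rho)^Ne^{-\rho},\qquad S'\le C(1+\rho_2)^Ne^{-\rho_2}.
\]
Since $\rho_2\ge\max(\rho,d-C_0-\rho)$, we have $\gamma\rho+\rho_2\ge\frac{1+\gamma}2d-C$. Therefore
\begin{equation}\label{int}
\|S^aS'\|_*\le C\sup\,(1+\rho_2)^{2N}e^{-\gamma\rho-\rho_2}\le Ce^{-(\frac12+\sigma)d}.
\end{equation}

\begin{lemma}\label{lin}
Let $L=-\Delta+1-pS^{p-1}$ and let $\ep$ be small. If $\|f\|_*<\infty$, there are unique $\phi$ and $c_i\in\R^N$ with $\|\phi\|_*<\infty$ and
\[
L\phi=f+\sum_ic_i\cdot Z_i,\qquad\int_{\R^N}\phi Z_i=0,\quad i=1,\dots,k.
\]
Moreover, $\|\phi\|_*+\|\nabla\phi\|_*\le C\|f\|_*$.
\end{lemma}

\begin{proof}
Testing with $Z_i$ gives $|c_i|\le C(\|\phi\|_*+\|f\|_*)$. Suppose that along a sequence $\ep\to0$ we have $\|\phi\|_*=1$ and $\|f\|_*\to0$. Choose $y_\ep$ with $e^{\gamma\rho(y_\ep)}|\phi(y_\ep)|\ge\frac12$.

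If $\rho(y_\ep)$ stays bounded, we translate the nearest centre to the origin. In the limit we get a bounded $\phi_0\ne0$ with
\[
-\Delta\phi_0+\phi_0-pU^{p-1}\phi_0=c\cdot\chi\nabla U,\qquad\int_{\R^N}\phi_0\chi\nabla U=0 .
\]
Testing with $\nabla U$ gives $c=0$, and then $\phi_0=0$. This is a contradiction.

If $\rho(y_\ep)\to\infty$, then $e^{\gamma\rho(y_\ep)}\phi(y_\ep+\cdot)$ subconverges to a solution of $\Delta\phi_0=\phi_0$ with $\phi_0(0)\ne0$ and $|\phi_0|\le e^{\gamma|y|}$. This is impossible, because the spherical means of $\phi_0$ grow like $r^{-\frac{N-1}2}e^r$.

So $\|\phi\|_*\le C\|f\|_*$, and the gradient bound follows from interior estimates. The operator $(-\Delta+1)^{-1}$ is bounded for the norm $\|\cdot\|_*$, and $S\to0$ at infinity. Hence the system for $(\phi,c)$ is Fredholm of index zero, and existence follows from uniqueness.
\end{proof}

\begin{proposition}\label{red}
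For small $\ep$, there are $\phi$ and $c_i$, depending continuously on the admissible configuration, such that $\int\phi Z_i=0$ for all $i$, the function $u=S+\phi$ solves
\begin{equation}\label{proj}
-\Delta u+u+\ep hu_+^q-u_+^p=\sum_ic_i\cdot Z_i,
\end{equation}
and
\begin{equation}\label{phi}
\|\phi\|_*+\|\nabla\phi\|_*\le Ce^{-(\frac12+\sigma)d}.
\end{equation}
The function $u$ is invariant under every reflection which preserves $h$ and fixes all the $x_i$.
\end{proposition}

\begin{proof}
We have to solve the problem in Lemma~\ref{lin} with
\[
f=\Bigl(S^p-\sum_jU_j^p\Bigr)+\Bigl((S+\phi)_+^p-S^p-pS^{p-1}\phi\Bigr)-\ep h(S+\phi)_+^q .
\]
The first term is bounded by $CS^aS'$, and $\|\ep hS^q\|_*\le C\ep$. On the ball $\|\phi\|_*\le t\le1$, the map $\phi\mapsto f$ has Lipschitz constant at most $C(t^a+\ep)$. So the result follows from \eqref{int} and the contraction principle. The uniqueness of the fixed point gives the symmetry and, by compactness, the continuity in $C^1_{loc}$.
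\end{proof}

We compute the $c_i$ from a local Pohozaev identity on $\Omega_i$. For a hypersurface $\Pi$ with unit normal $\nu$, let
\[
\cP_\Pi(v,w)=\int_\Pi\bigl(\partial_\nu v\,\nabla w+\partial_\nu w\,\nabla v-(\nabla v\cdot\nabla w+vw)\nu\bigr).
\]
For exponentially decaying functions, the divergence theorem gives
\begin{equation}\label{poh}
\cP_{\partial\Omega}(v,w)=\int_\Omega\bigl((\Delta v-v)\nabla w+(\Delta w-w)\nabla v\bigr).
\end{equation}

\begin{lemma}\label{flux}
Let $u$ be as in Proposition~\ref{red}. Let $v=-\sum_jb_j\cdot\nabla U_j+v^*$, where $|b_j|\le1$ and $v^*$ satisfies the bound \eqref{phi}. Then
\begin{align}
\tfrac12\cP_{\partial\Omega_i}(u,u)&=-\beta\sum_{j\sim i}\nabla G(x_i-x_j)+o(\ep),\label{f1}\\
\cP_{\partial\Omega_i}(u,v)&=-\beta\sum_{j\sim i}D^2G(x_i-x_j)(b_i-b_j)+o(\ep),\label{f2}
\end{align}
and $\int_{\partial\Omega_i}|u|^p(|u|+|v|)=o(\ep)$.
\end{lemma}

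\begin{proof}
The functions $u,v$ and their gradients are bounded by
\begin{equation}\label{pw}
C(1+\rho)^Ne^{-\rho}+Ce^{-(\frac12+\sigma)d}e^{-\gamma\rho}.
\end{equation}
On $\partial\Omega_i$ we have $\rho=|y-x_i|\ge\frac d2-C$. Since $\Omega_i$ is convex, the area of $\partial\Omega_i\cap B_R(x_i)$ is at most $CR^{N-1}$. This proves the last assertion.

For $j\sim i$, let $\Pi_{ij}$ be the bisecting hyperplane of $x_i$ and $x_j$, and let $D_{ij}\subset\Pi_{ij}$ be the disc of radius $d/4$ around their midpoint. Any other centre is at distance at least $\frac{\sqrt3}2d-C$ from this midpoint, and so at distance at least $0.6d$ from $D_{ij}$. On the other hand, $|y-x_i|\le0.56d$ on $D_{ij}$. Thus $D_{ij}\subset\partial\Omega_i$. Outside these discs we have $\rho\ge0.55d$ on $\partial\Omega_i$, so this part of the boundary contributes $o(\ep)$ by \eqref{pw}.

Let $G_j=G(\cdot-x_j)$. By \eqref{tail} and \eqref{phi}, there is $\sigma'>0$ such that on $D_{ij}$
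\[
u=G_i+G_j+O\bigl(e^{-(\frac12+\sigma')d}\bigr),\qquad v=-b_i\cdot\nabla G_i-b_j\cdot\nabla G_j+O\bigl(e^{-(\frac12+\sigma')d}\bigr),
\]
and the same is true for the gradients. The main terms are $O(e^{-d/2})$. So, with an error $o(\ep)$, we may replace $u$ and $v$ by their main terms, and then replace $D_{ij}$ by $\Pi_{ij}$.

Now let $\Pi$ be any hyperplane separating $x_i$ from $x_j$, with $\nu$ pointing to the side of $x_j$. Applying \eqref{poh} on a half space without the pole gives $\cP_\Pi(G_i,G_i)=\cP_\Pi(G_j,G_j)=0$. Applying it to $(G_i,G_j)$ on the half space containing $x_i$, we obtain
\[
\tfrac12\cP_\Pi(G_i+G_j,G_i+G_j)=-\beta\nabla G(x_i-x_j).
\]
This proves \eqref{f1}. Differentiating this identity in $(x_i,x_j)$ along $(b_i,b_j)$, with $\Pi$ fixed, we get \eqref{f2}.
\end{proof}

\begin{proposition}\label{force}
Let $R_i=\int_{\R^N}(c_i\cdot Z_i)\nabla u$. Then
\begin{equation}\label{R}
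R_i=\sum_{j\sim i}\psi(|x_j-x_i|)\frac{x_j-x_i}{|x_j-x_i|}-\ep\nabla\Gamma(x_i)+o(\ep).
\end{equation}
If $R_i=0$ for all $i$, then $u$ solves \eqref{eq}.
\end{proposition}

\begin{proof}
By \eqref{proj} and \eqref{poh},
\[
R_i=-\frac12\cP_{\partial\Omega_i}(u,u)-\frac1{p+1}\int_{\partial\Omega_i}u_+^{p+1}\nu+\ep\int_{\Omega_i}hu_+^q\nabla u .
\]
By \eqref{phi} and \eqref{pw}, the last integral is $\int_{\R^N}hU_i^q\nabla U_i+o(1)=-\nabla\Gamma(x_i)+o(1)$. So \eqref{R} follows from Lemma~\ref{flux} and \eqref{DG}.

The matrix $\int\nabla u\otimes Z_i$ tends to a positive multiple of the identity. Hence $R_i=0$ implies $c_i=0$. If all the $c_i$ vanish, testing \eqref{proj} with $u_-$ gives $u\ge0$, and then $u>0$ by the strong maximum principle.
\end{proof}

\section{Non-degenerate chains}

In this section we study the function $\Gamma$ under the assumptions of Theorem~\ref{th1}. For $\omega\in\cH$, let $\Gamma_\omega$ be the Melnikov function of $\omega$. Then $\Gamma_{T_x\omega}=\Gamma_\omega(\cdot+x)$. Each derivative of $\Gamma_\omega$ is bounded uniformly in $\omega$, and depends continuously on $\omega$, locally uniformly in $x$.

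\begin{lemma}\label{anal}
Each $\Gamma_\omega$ is real analytic. If $p$ and $q$ are integers, then {\rm (D)} holds.
\end{lemma}

\begin{proof}
The positive function $U$ is analytic by elliptic regularity. For $r_0\ge1$, the function $U(r_0+\cdot)/U(r_0)$ solves an analytic ordinary differential equation whose coefficients and Cauchy data are bounded independently of $r_0$. So it extends holomorphically, with values near $1$, to a disc of fixed radius. Hence $|D^\alpha U^{q+1}|\le C^{|\alpha|+1}\alpha!\,U^{q+1}$ for all multi-indices $\alpha$, and $\Gamma_\omega$ is analytic.

For the second claim we use a standard argument in Fourier space, cf.\ \cite{LS}. Define the real even function $v$ by $\hat v=|\hat U|$. It has the same $H^1$ norm as $U$. Since $p+1$ is an integer, $\int U^{p+1}$ is a positive multiple of the $(p+1)$-fold convolution of $\hat U$ at $0$. Thus $\int v^{p+1}\ge\int U^{p+1}$. The maximizers of $\|v\|_{L^{p+1}}/\|v\|_{H^1}$ are the multiples of the translates of $U$. As $v$ is even and $v(0)>0$, we get $v=U$. So $\hat U\ge0$, and $\hat U>0$ almost everywhere because $\hat U$ is analytic. It follows that $\widehat{U^{q+1}}>0$ everywhere. If $\partial_e\Gamma\equiv0$, then $(T_{te}h-h)*U^{q+1}=0$ for all $t$, and Wiener's Tauberian theorem gives $T_{te}h=h$.
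\end{proof}

After a rotation, $\{e:\partial_eh=0\}=\{0\}\times\R^{N-n}$ with $1\le n\le N$. We identify $\R^n$ with $\R^n\times\{0\}$ and regard each $\Gamma_\omega$ as a function on $\R^n$. The measure $\mu$ is ergodic for the action of $\R^n$. We claim that
\begin{equation}\label{sign}
\partial_e\Gamma\ \text{ takes both signs, for every }e\in\R^n\setminus\{0\}.
\end{equation}
Indeed, if $\partial_e\Gamma\ge0$, then the continuous function $\omega\mapsto\partial_e\Gamma_\omega(0)$ is non-negative on $\cH$. Its integral is zero, since $\mu$ is invariant. By (H) it vanishes identically, and this contradicts (D).

\begin{lemma}\label{hess}
The set $\{x\in\R^n:\det D^2\Gamma(x)\ne0\}$ is dense in $\R^n$.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest rank of $D^2\Gamma$. It is also the largest rank of all the $D^2\Gamma_\omega$. Since $\Gamma$ is bounded and non-constant, $\ell\ge1$. By analyticity, it is enough to show that $\ell=n$. Suppose that $\ell<n$.

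\emph{Step 1.} Fix $\omega\in\cH$ and put $H=D^2\Gamma_\omega$. Let $\Theta$ be the $\ell$-th elementary symmetric function of the eigenvalues of $H$. On the open set $\{\Theta\ne0\}$, the rank of $H$ is $\ell$. There we denote by $P(x)$ the orthogonal projection onto $E(x)=\ker H(x)$.

We recall a classical fact, cf.\ \cite{HN}. Locally, $\nabla\Gamma_\omega$ is a submersion onto an $\ell$-dimensional manifold, whose tangent space at $\nabla\Gamma_\omega(x)$ is $E(x)^\perp$. So $E$ is constant along the fibres. Since $E$ is their tangent space, the fibres are affine. By analyticity, $\nabla\Gamma_\omega$ is constant on the whole affine space $x+E(x)$, which we call a leaf.

For $v\in E(x)$, we differentiate the identity $\nabla\Gamma_\omega(y+P(y)v)=\nabla\Gamma_\omega(y)$ at $y=x$. As $H(x+v)$ vanishes on $E(x)$, we get
\begin{equation}\label{split}
H(x+v)(I+C_v)=H(x)\ \text{ on }E(x)^\perp,\qquad C_vw=(I-P(x))\,\partial_wP(x)\,v .
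\end{equation}
Hence $\Theta(x+v)\det(I+C_v)=\Theta(x)$. So the leaves partition $\{\Theta\ne0\}$, and on each leaf $1/\Theta$ is a polynomial of degree at most $\ell$.

\emph{Step 2.} We show that $\Theta$ is constant on the leaves. For $c>0$, let
\[
X_\omega=\{x:|\Theta(x)|>c,\ |P(x)\nabla\Theta(x)|>c\}.
\]
Suppose that a leaf $\Lambda$ meets $X_\omega\cap B_R$ at a point $x$. The gradient at $x$ of the polynomial $1/\Theta$ on $\Lambda$ is bounded from below. So the supremum of $|1/\Theta|$ on $\Lambda\cap B_{2R}(x)$ is at least $c'R$. By the Remez inequality \cite{BG}, a polynomial of degree at most $\ell$ on a ball is smaller than $t$ times its supremum, in absolute value, only on a fraction $Ct^{1/\ell}$ of the ball. Thus, for the $(n-\ell)$-dimensional measure,
\[
|\Lambda\cap X_\omega\cap B_R|\le CR^{-1/\ell}\,|\Lambda\cap B_{2R}| .
\]
On $\{\Theta\neq0\}$, the map $\nabla\Gamma_\omega$ has $\ell$-dimensional Jacobian $|\Theta|$, its fibres are unions of leaves, and its image is a countable union of $\ell$-dimensional manifolds. So the coarea formula \cite[3.2.22]{F} gives
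\[
c\,|X_\omega\cap B_R|\le\int_{X_\omega\cap B_R}|\Theta|\le CR^{-1/\ell}\int_{B_{2R}}|\Theta|\le CR^{n-1/\ell},
\]
uniformly in $\omega$. Integrating in $\omega$ and letting $R\to\infty$, we find $\mu\{\omega:0\in X_\omega\}=0$. This set is open, so it is empty by (H). Since $c$ is arbitrary, $P\nabla\Theta=0$ on $\{\Theta\ne0\}$ for every $\omega$.

\emph{Step 3.} Take $\omega=h$. By Step 2, $\det(I+tC_v)=1$ for all $t$, so $C_v$ is nilpotent. By \eqref{split}, $H(x+tv)=H(x)(I+tC_v)^{-1}$ is a polynomial in $t$. It is bounded, and $H(x)$ is invertible on $E(x)^\perp$. Hence $C_v=0$. Since $P$ is also constant along the leaves, we have $(I-P)(\partial_wP)P=0$ for all $w$. For an orthogonal projection this means $\partial_wP=0$. So there is a fixed $e\ne0$ with $\nabla\partial_e\Gamma=0$ on an open set. By analyticity $\partial_e\Gamma$ is constant, which contradicts \eqref{sign}.
\end{proof}

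In the next proposition, $\tau_i$ is the tension in the $i$-th link of the chain, and the $i$-th bump will see $\Gamma$ as it looks near $a_i$.

\begin{proposition}\label{chain}
Let $n\ge2$. There are an integer $K$, points $a_1,\dots,a_K\in\R^n$ and nonzero vectors $\tau_1,\dots,\tau_{K-1}\in\R^n$ with the following properties, where $\tau_0=\tau_K=0$ and $e_i=\tau_i/|\tau_i|$.
\begin{itemize}
\item[(a)] $\nabla\Gamma(a_i)=\tau_i-\tau_{i-1}$ for $i=1,\dots,K$.
\item[(b)] $|e_i+\dots+e_j|>\frac74$ whenever $i<j$.
\item[(c)] The symmetric matrix $M$ on $(\R^n)^K$ given by
\[
y\cdot My=\sum_{i=1}^Ky_i\cdot D^2\Gamma(a_i)y_i-\sum_{i=1}^{K-1}|\tau_i|\bigl(e_i\cdot(y_{i+1}-y_i)\bigr)^2
\]
is invertible.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} We first achieve (a) and (b). The set
\[
O=\{\nabla\Gamma(x):\det D^2\Gamma(x)\ne0\}\setminus\{0\}
\]
is open. By Lemma~\ref{hess} and \eqref{sign}, it lies in no half space $\{\xi\cdot e\ge0\}$, so its convex hull contains $0$. Take a relation $\sum_{j=0}^sk_j\eta_j=0$ with $\eta_j\in O$, $k_j>0$ and $s$ minimal. Then $\eta_0,\dots,\eta_{s-1}$ are linearly independent. After slightly rescaling the $\eta_j$, we may assume that the $k_j$ are rational, and then that they are integers.

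For a large integer $k$, let $\xi_1,\dots,\xi_K$ consist of $kk_0$ copies of $\eta_0$, followed by $kk_1$ copies of $\eta_1$, and so on. Put $\tau_i=\xi_1+\dots+\xi_i$. Choose $a_i$, constant in each block, with $\nabla\Gamma(a_i)=\xi_i$ and $\det D^2\Gamma(a_i)\ne0$. Then (a) holds.

The vectors $\tau_1,\dots,\tau_{K-1}$ are nonzero and lie in the convex cone spanned by $\eta_0,\dots,\eta_{s-1}$. So $e_i\cdot e\ge c>0$ for a unit vector $e$ and a constant $c$ independent of $k$. This gives (b) if $j-i\ge2/c$. The direction $e_i$ is constant in the first block and in the last block, while $|\tau_i|\ge c'k$ in between. Hence $|e_{i+1}-e_i|\le C/k$, and (b) also holds for $j-i<2/c$ if $k$ is large.

\emph{Step 2.} We now let $\tau=(\tau_1,\dots,\tau_{K-1})$ vary in a small ball. We put $\xi_i=\tau_i-\tau_{i-1}$ and define $a_i$ by (a), using the local inverses of $\nabla\Gamma$. Then (b) persists, and $A_i=D^2\Gamma(a_i)^{-1}$ is an analytic function of $\xi_i$. The first two indices are in the same block, so $A_1=A(\xi_1)$ and $A_2=A(\xi_2)$ with the same function $A$.

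Suppose that $My=0$, and let $s_i=e_i\cdot(y_{i+1}-y_i)$. Then $y_i=A_i(s_{i-1}\tau_{i-1}-s_i\tau_i)$. Inserting this in the definition of $s_i$, we get $Js=0$, where $J$ is the symmetric tridiagonal matrix of order $K-1$ with
\[
J_{ii}=\tau_i\cdot(A_i+A_{i+1})\tau_i-|\tau_i|,\qquad J_{i,i+1}=-\tau_i\cdot A_{i+1}\tau_{i+1}.
\]
So it is enough to prove that $\det J\not\equiv0$. We have $\det J=\pi_1\cdots\pi_{K-1}$, where
\[
\pi_1=J_{11},\qquad\pi_i=J_{ii}-J_{i-1,i}^2/\pi_{i-1}.
\]
For $i\ge3$, the entries $J_{ii}$ and $J_{i-1,i}$ do not depend on $\tau_1$. Moreover $J_{i-1,i}\not\equiv0$, because for fixed $\xi_i$ it is a polynomial in $\tau_{i-1}$ with nonzero quadratic part. Hence, if $\pi_{i-1}$ depends on $\tau_1$, so does $\pi_i$. It remains to show that $\pi_1\not\equiv0$ and that $\pi_2$ depends on $\tau_1$.

\emph{Step 3.} Up to a term independent of $\tau_1$, $\pi_2$ equals
\[
Q=\tau_2\cdot A_2\tau_2-(\xi_1\cdot A_2\tau_2)^2/\pi_1,\qquad\tau_2=\xi_1+\xi_2 .
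\]
Let $f(\xi)=|\xi|^{-2}\,\xi\cdot A(\xi)\xi$ and $g(\xi)=f(\xi)-|\xi|^{-1}$. If $\xi_1$ and $\xi_2$ lie on the same ray, then
\begin{equation}\label{ray}
\pi_1=|\xi_1|^2\bigl(g(\xi_1)+f(\xi_2)\bigr),\qquad Q=|\tau_2|^2\frac{g(\xi_1)f(\xi_2)}{g(\xi_1)+f(\xi_2)} .
\end{equation}
Since $f$ and $g$ cannot both be constant on a ray, $\pi_1$ does not vanish identically on any ray. Suppose now that $Q$ depends only on $\xi_1+\xi_2$.

Assume first that there is a ray, parametrized by $t=|\xi|$, on which neither $f$ nor $g$ vanishes identically. By \eqref{ray}, $1/g(t_1)+1/f(t_2)$ depends only on $t_1+t_2$. So $1/f=\alpha t+b$ and $1/g=\alpha t+c$ with the same slope $\alpha$. Then $f-g=1/t$ becomes $(c-b)t=(\alpha t+b)(\alpha t+c)$. This forces $\alpha=b=c=0$, which is absurd.

Thus $fg\equiv0$, and by analyticity $f\equiv0$ or $g\equiv0$. By \eqref{ray}, $Q=0$ when $\xi_1=\xi_2$, and so $Q\equiv0$. This identity reads
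\[
|\xi_1|^2g(\xi_1)\,(\tau_2\cdot A_2\tau_2)=(\xi_1\cdot A_2\xi_2)^2-(\xi_1\cdot A_2\xi_1)(\xi_2\cdot A_2\xi_2).
\]
Fix $\xi_2$ and let $\xi_1$ vary. If $f\equiv0$, then $|\xi_1|^2g(\xi_1)=-|\xi_1|$, so $|\xi_1|$ is a rational function of $\xi_1$. If $g\equiv0$, then $\xi_2\cdot A_2\xi_2=|\xi_2|\ne0$, so the invertible matrix $A_2$ has rank one. Both conclusions are impossible for $n\ge2$. This proves (c).
\end{proof}

\section{The existence of solutions}

We now place the chain in the medium. The next lemma is a variant of the theorem of \cite{FKW} that a set of positive density realizes all large distances.

\begin{lemma}\label{erg}
Let $n\ge2$. Let $O_1,\dots,O_K\subset\cH$ and $V_1,\dots,V_{K-1}\subset S^{n-1}$ be non-empty open sets. If $r_1,\dots,r_{K-1}$ are all large enough, then there are $\theta_i\in V_i$ such that, with $z_1=0$ and $z_{i+1}=z_i+r_i\theta_i$, the set
\begin{equation}\label{sites}
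\{\zeta\in\R^n:T_{\zeta+z_i}h\in O_i,\ i=1,\dots,K\}
\end{equation}
is unbounded.
\end{lemma}

\begin{proof}
Let $\nu_i$ be the normalized surface measure on $V_i$. Define contractions of $L^2(\mu)$ by
\[
\mathcal A_iF(\omega)=\int F(T_{r_i\theta}\omega)\,d\nu_i(\theta).
\]
For $\xi\ne0$, the image of $\nu_i$ under $\theta\mapsto\xi\cdot\theta$ is absolutely continuous, since $n\ge2$. So $\hat\nu_i(r\xi)\to0$ as $r\to\infty$. By ergodicity, the spectral measure of $F-\int F\,d\mu$ has no atom at $0$. Hence $\mathcal A_iF\to\int F\,d\mu$ in $L^2(\mu)$ as $r_i\to\infty$. Using this $K-1$ times, we obtain
\[
\int_{\cH}\mathbf 1_{O_1}\,\mathcal A_1\bigl(\mathbf 1_{O_2}\,\mathcal A_2(\cdots\mathcal A_{K-1}\mathbf 1_{O_K})\bigr)\,d\mu\to\prod_{i=1}^K\mu(O_i)>0
\]
as $\min_ir_i\to\infty$. So there are $\theta_i\in V_i$ for which the open set
\[
O=\{\omega\in\cH:T_{z_i}\omega\in O_i,\ i=1,\dots,K\}
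\]
has positive measure.

Suppose that \eqref{sites} has finite diameter. Since $O$ is open and the orbit of $h$ is dense, the same bound holds for the diameter of $\{\zeta:T_\zeta\omega\in O\}$, for every $\omega\in\cH$. Fubini's theorem then gives $\mu(O)|B_R|\le C$ for all $R$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Suppose first that $n\ge2$, and take the data of Proposition~\ref{chain}. For $y\in(\R^n)^K$, define
\[
F_i(y)=\tau_i\,e^{-e_i\cdot(y_{i+1}-y_i)}-\tau_{i-1}\,e^{-e_{i-1}\cdot(y_i-y_{i-1})}-\nabla\Gamma(a_i+y_i),\qquad i=1,\dots,K,
\]
where the terms with $\tau_0$ and $\tau_K$ are zero. Then $F(0)=0$ and $DF(0)=-M$. Fix a small $\delta\in(0,1)$ and let $\mathcal B=\{y:\max_i|y_i|<\delta\}$. We have
\begin{equation}\label{deg}
\min_{\partial\mathcal B}|F|>0,\qquad\deg(F,\mathcal B,0)=\pm1 .
\end{equation}

Next we fix $\kappa>0$, small in terms of $\delta$ and the chain. We apply Lemma~\ref{erg} with
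\[
O_i=\bigl\{\omega:\|\Gamma_\omega-\Gamma(a_i+\cdot)\|_{C^2(\overline{B_1})}<\kappa\bigr\},\qquad V_i=\{\theta:|\theta-e_i|<\kappa\},\qquad r_i=d-\ln|\tau_i| .
\]
This is possible for all small $\ep$, because $d\to\infty$. Given $m$, choose $\zeta_1,\dots,\zeta_m$ in the set \eqref{sites} at mutual distances larger than $10Kd$. For $y^1,\dots,y^m\in\overline{\mathcal B}$, put
\[
x_i^l=\zeta_l+z_i+y_i^l,\qquad i=1,\dots,K,\quad l=1,\dots,m .
\]
By Proposition~\ref{chain}(b), this configuration is admissible with $C_0=2+\max_i\bigl|\ln|\tau_i|\bigr|$, and the relation $\sim$ holds exactly for the pairs $x^l_i,x^l_{i+1}$. Moreover,
\[
|x_{i+1}^l-x_i^l|=d-\ln|\tau_i|+\theta_i\cdot(y_{i+1}^l-y_i^l)+O(d^{-1}),
\]
and the direction of $x_{i+1}^l-x_i^l$ is $\theta_i+O(d^{-1})$.

By the symmetry in Proposition~\ref{red}, the vectors $R_i^l$ of Proposition~\ref{force} belong to $\R^n$. From \eqref{R}, \eqref{psi} and the choice of $O_i$, we obtain
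\[
\ep^{-1}R_i^l=F_i(y^l)+O(\kappa)+o(1),
\]
uniformly in $m$. At a boundary point of $\mathcal B^m$, some $y^l$ lies on $\partial\mathcal B$. Hence, by \eqref{deg}, the linear homotopy from $(\ep^{-1}R_i^l)$ to $(F(y^1),\dots,F(y^m))$ has no zero on the boundary of $\mathcal B^m$, provided that $\ep<\ep_0$ with $\ep_0$ independent of $m$. The second map has degree $\pm1$. So all the $R_i^l$ vanish at some point of $\mathcal B^m$, and Proposition~\ref{force} gives a solution of \eqref{eq}. The estimate for $\phi$ follows from \eqref{phi}.

Suppose now that $n=1$. By \eqref{sign}, the analytic function $\Gamma'$ has an isolated zero $a_1$ where it changes sign. So \eqref{deg} holds with $K=1$ and $F(y)=-\Gamma'(a_1+y)$. The last paragraph of the proof of Lemma~\ref{erg} shows that $\{\zeta:T_\zeta h\in O_1\}$ is unbounded. The rest of the argument is unchanged.
\end{proof}

\begin{remark}
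Once the sets $O_i$ are chosen, the proof only uses that the orbit of $h$ is dense in $\cH$. So the same $\ep_0$ works for all coefficients with the same hull. In particular, for a stationary ergodic field, $\ep_0$ is not random.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
By scaling, the equation becomes \eqref{eq} with the coefficient $h(\cdot/\sqrt\lambda)$, which satisfies (H). If $p$ and $q$ are integers, Theorem~\ref{th1} applies for every $\lambda$.

In general, choose Fourier exponents $\xi_1,\dots,\xi_n$ of $h$ which form a basis of the span of all its exponents. The function $\widehat{U^{q+1}}$ is analytic and positive at $0$. So the set $\Sigma$ of those $\lambda$ for which it vanishes at some $\xi_j/\sqrt\lambda$ is discrete. If $\lambda\notin\Sigma$, each $\xi_j/\sqrt\lambda$ is a Fourier exponent of $\Gamma$. Then $\partial_e\Gamma\equiv0$ implies $e\cdot\xi_j=0$ for all $j$, and so (D) holds. Solutions with different $m$ have different numbers of bumps, so they are not translates of each other.
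\end{proof}

\section{Non-degeneracy}

As in \cite{GMPY}, we apply the bilinear Pohozaev identity around each bump to the solution and an element of the kernel.

\begin{proof}[Proof of Theorem~\ref{th2}]
Here $n=N$. Let $u=S+\phi$ be a solution found in section~4, and let $v\in H^1(\R^N)$ satisfy
\[
-\Delta v+v+\ep qhu^{q-1}v=pu^{p-1}v .
\]
By elliptic regularity and the comparison principle, $\|v\|_*<\infty$. We can write
\[
v=-\sum_jb_j\cdot\nabla U_j+v^*,\qquad\int_{\R^N}v^*Z_j=0\ \text{ for all }j,
\]
since the linear system for the $b_j$ is diagonally dominant. Then
\[
Lv^*=p(u^{p-1}-S^{p-1})v^*-\ep qhu^{q-1}v-p\sum_j(u^{p-1}-U_j^{p-1})\,b_j\cdot\nabla U_j .
\]
We have $|\nabla U_j|\le CU_j$, and on $\Omega_i$,
\[
|u^{p-1}-U_i^{p-1}|U_i\le CU_i^a|u-U_i|,\qquad\sum_{j\ne i}|u^{p-1}-U_j^{p-1}|U_j\le C(S^a+|\phi|^a)S' .
\]
Both right hand sides are bounded by $CS^a(S'+|\phi|)$. Also $u^{p-1}-S^{p-1}\to0$ uniformly. So Lemma~\ref{lin}, \eqref{int} and \eqref{phi} give
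\[
\|v^*\|_*+\|\nabla v^*\|_*\le Ce^{-(\frac12+\sigma)d}\max_j|b_j| .
\]

Suppose that $v\ne0$. Then we may assume that $\max_j|b_j|=1$. From \eqref{poh} and the equations for $u$ and $v$,
\[
\cP_{\partial\Omega_i}(u,v)+\int_{\partial\Omega_i}u^pv\,\nu=\ep\int_{\Omega_i}h\,\nabla(u^qv).
\]
The integral on the right is $-D^2\Gamma(x_i)b_i+o(1)$. Hence, by Lemma~\ref{flux},
\[
D^2\Gamma(x_i)b_i-\frac\beta\ep\sum_{j\sim i}D^2G(x_i-x_j)(b_i-b_j)=o(1).
\]
Let $b^l\in(\R^N)^K$ collect the vectors $b_j$ of the $l$-th chain. By \eqref{DG}, \eqref{psi} and the choice of the points $x_i^l$, the last relation becomes
\[
|Mb^l|\le C(\delta+\kappa)+o(1),\qquad l=1,\dots,m,
\]
with $C$ independent of $\delta$, $\kappa$, $\ep$ and $m$. But $M$ is invertible and $|b^l|\ge1$ for some $l$. This is a contradiction if $\delta$, $\kappa$ and $\ep_0$ have been chosen small enough.
\end{proof}

\end{document}
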